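\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\mm}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{The macroscopic limit of a hierarchical crowd of hard bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a crowd of non-overlapping ellipsoids in dimension $d\ge2$. Everybody follows the streamlines of a space-dependent desired velocity, and slows down only to give way to individuals of higher priority. For a random initial crowd, we prove that the dynamics converges when the size of the bodies tends to zero, and we identify the limit. It is a hard congestion model in which the maximal density is not a constant. It is a universal function, coming from ballistic deposition, of the angle between the walking direction and the surfaces of equal priority. The model that Masson, Perthame and Santambrogio obtained as a stiff limit of conservation laws is recovered for slender bodies, with an error of the order of the aspect ratio. For any fixed aspect ratio, discs included, that model is not the limit in general: a shear flow jams at arbitrarily low density.
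\end{abstract}

\section{Introduction}

A crowd can be described by the positions of its members or by a density. When congestion is treated as a \textit{hard} constraint, microscopic models forbid the overlap of bodies \cite{MV}, and macroscopic models impose $\rho\le1$ \cite{MRS}. One would like to derive the second description from the first. In dimension one such limits are well understood, both for hard constraints \cite{BG} and for \textit{Follow-the-Leader} dynamics \cite{DR,CF,CDR}. In higher dimension even the meaning of the maximal density is unclear, because it depends on how the bodies are arranged. This obstacle is discussed in \cite{MRSV}. For lattice exclusion processes with large particles, the recent work \cite{BBGW} is likewise rigorous in dimension one only.

Our starting point is the model of Masson, Perthame and Santambrogio \cite{MPS}, inspired by the hierarchy between individuals of Al Reda and Maury \cite{AM}. People have a desired velocity $U$, those who are closer to the exit have priority, and congestion can only slow down the others. The model reads
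\begin{equation}\label{eq:MPS}
\p_t\rho+\nabla\cdot(\rho(1-p)U)=0,\qquad \rho\le 1,\qquad p(1-\rho)=0,\qquad 0\le p\le1,
\end{equation}
with $p=0$ at the front of the saturated region. In \cite{MPS}, solutions are built as limits, when $k\to\infty$, of solutions of
\begin{equation}\label{eq:CL}
\p_t\varrho_k+\nabla\cdot(F_k(\varrho_k)U)=0,\qquad F_k(\varrho)=\varrho(1-\varrho^k).
\end{equation}
The link with individuals rests on an analogy with one-dimensional traffic. We ask whether \eqref{eq:MPS} describes a crowd of hard bodies in dimension $d\ge2$ and, if it does not, which equation does.

We consider the following microscopic model. Bodies are ellipsoids of length $\eps$ in the direction of $U$ and of width $\alpha\eps$, so that $\alpha=1$ gives balls. A function $D$, which decreases along $U$, measures the distance to the exit. The \textit{rank} of an individual is the value of $D$ at its initial position, and smaller ranks have priority. Each individual follows its streamline at the desired speed, with one restriction: \textit{it never steps on ground that somebody with priority over it has still to cover}. In a straight corridor, this just means walking freely unless one touches somebody in front.

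We draw the initial crowd at random with density $\rho^0$, and let $\eps\to0$. Our main result, Theorem~\ref{thm:main}, is that the trajectories converge and that the limit solves
\begin{equation}\label{eq:limit}
\left\{\begin{aligned}
&\p_t\rho+\nabla\cdot(\rho(1-p)U)=0,\qquad \p_tR+(1-p)\,U\cdot\nabla R=0,\\
&\rho\,G(\alpha\tan\vartheta)\le1,\qquad p\,\big(1-\rho\,G(\alpha\tan\vartheta)\big)=0,\qquad 0\le p\le 1 .
\end{aligned}\right.
\end{equation}
Here $R(t,x)$ is the rank of the individual located at $x$, and $\vartheta$ is the angle between $\nabla R$ and $-U$. The function $G$ depends only on the dimension. It is convex, and
\begin{equation}\label{eq:G}
\max(1,c_d\,q)\le G(q)\le 1+c_d\,q\qquad\text{for } q\ge0,\text{ with } c_d>0 .
\end{equation}
The condition at the front is replaced by a maximality property, which determines the solution. The comparison with \eqref{eq:MPS} is as follows.
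\begin{itemize}[label=$\bullet$]
\item The density does not obey a closed equation. The crowd remembers the shear it has undergone, through $\vartheta$, and shear lowers the maximal density.
\item When $\alpha\to0$, the solution converges at rate $\alpha$ to the stiff limit of \eqref{eq:CL}. This gives a microscopic derivation of \eqref{eq:MPS} in every dimension (Theorem~\ref{thm:slender}).
\item For fixed $\alpha>0$, the model \eqref{eq:MPS} is not the limit in general. In a corridor, no other way of slowing down can repair this (Theorem~\ref{thm:shear}).
\end{itemize}

A simple example shows the mechanism. Take $d=2$, $D=x_1$, $U=-u(x_2)e_1$ and a small density. Since $\nabla\cdot U=0$, the model \eqref{eq:MPS} predicts free transport forever. Free transport gives $R=x_1+tu(x_2)$, hence $\tan\vartheta=t|u'(x_2)|$. By \eqref{eq:G}, this violates \eqref{eq:limit} in finite time wherever $\rho^0u'\ne0$. The reason is that two bodies on nearby streamlines cannot pass each other, and that chains of such pairs connect streamlines at a macroscopic distance.

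Let us describe the proof and its sources. The position of an individual is a supremum over chains of people who delay one another. This is a multidimensional form of the variational description of traffic \cite{Ne,Da}, and fixed priorities are also a classical device in robotics \cite{EL}. Locally, the chains are those of \textit{ballistic deposition}, whose law of large numbers is due to Sepp\"al\"ainen \cite{Se} on the lattice; see Penrose \cite{Pe} for the continuum. We prove the version that we need by Hammersley's subadditive method \cite{Ha}. The passage from a local law of large numbers to a variational problem follows Deuschel and Zeitouni \cite{DZ}, whose result was applied to airplane boarding in \cite{Ba}. In our problem the geometry of the contacts depends on the unknown positions, and a chain may alternate between free motion and contacts at the microscopic scale. We know of no earlier derivation of a hierarchical crowd model from hard bodies in dimension $d\ge2$, and \eqref{eq:limit} appears to be new.

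The result has limits. Individuals do not step aside, as is also the case in \eqref{eq:MPS}. The initial crowd is a Poisson sample, and other arrangements may give other limits. Finally, priorities are fixed at time $0$. This is no restriction in a straight corridor, but for converging streamlines it is a modeling choice, and we do not treat priorities that are updated over time.

\medskip
\textbf{Organization of the paper.} In Section~\ref{sec:main} we define the particle system, construct the function $G$, solve the limit problem and prove convergence. In Section~\ref{sec:qual} we compare the limit with \eqref{eq:MPS}, first for slender bodies and then in a shear flow.

\section{Main results}\label{sec:main}

\subsection{Notations and preliminary results}

We use the following notations and assumptions.
\begin{itemize}[label=$\bullet$]
\item $d\ge2$, $z=(s,y)\in\R\times\R^{d-1}$, $(e_i)$ is the canonical basis and $B$ is the open unit ball of $\R^d$.
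\item $\Phi$ is a smooth diffeomorphism of $\R^d$ such that $\nabla\Phi$, $(\nabla\Phi)^{-1}$ and $\nabla^2\Phi$ are bounded, and $J=|\det\nabla\Phi|$. We identify functions of $x=\Phi(z)$ with functions of $z$.
\item $D(\Phi(s,y))=s$ and $U(\Phi(z))=-u(z)\p_s\Phi(z)$, where $u$ is smooth, Lipschitz, and $0<u_-\le u\le u_+$. The streamlines are thus the lines $y=\text{const}$, which we call \textit{lanes}. People move towards decreasing $s$, and $\varphi^y_t$ is the flow of $\dot s=-u(s,y)$.
\item $\rho^0\ge0$ is Lipschitz with compact support, and $\lambda=(\rho^0\circ\Phi)J$.
\item $\alpha>0$ is the aspect ratio and $I_\alpha=\mathrm{diag}(1,\alpha,\dots,\alpha)$.
\item $\nabla\Phi(z)=O(z)A(z)$, with $O$ orthogonal and $A$ upper triangular with positive diagonal. For any such triangular matrix we set
\[
E_A=A^{-1}I_\alpha B,\qquad M_A=\frac{A_{11}}{\det A}\,A^{-1}I_\alpha .
\]
The matrix $M(z)=M_{A(z)}$ is bounded and Lipschitz, and $M(z)e_1=e_1/J(z)$.
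\item $\mm=\gamma\,\alpha^{d-1}\eps^d$ is the mass of an individual. The constant $\gamma$, defined in \eqref{eq:norm}, normalizes the maximal density to $1$.
\end{itemize}
No sign is imposed on $\nabla U$. For instance, one can take $D=x_1$ and $U=-u(x)(1,b(x))$, where $b$ and its derivatives are bounded and $b=0$ for large $|x_1|$. This includes funnels and bends. Only a bounded region matters up to a given time, so the bounds at infinity are a convenience.

The body located at $\Phi(z)$ is the open ellipsoid $\Phi(z)+\frac\eps2O(z)I_\alpha B$. We write $z\sim z'$ when the bodies at $\Phi(z)$ and $\Phi(z')$ overlap. This is an open condition, and Taylor's formula gives, for small $\eps$,
\begin{equation}\label{eq:contact}
z'-z\in(1-C\eps)\,\eps E_{A(z)}\ \Longrightarrow\ z\sim z'\ \Longrightarrow\ z'-z\in(1+C\eps)\,\eps E_{A(z)} .
\end{equation}

Let $(a_j)$ be a Poisson process of intensity $\rho^0/\mm$, and write $a_j=\Phi(r_j,y_j)$. The \textit{labels} $(r_j,y_j)$ form a Poisson process $\Xi$ of intensity $\lambda/\mm$, and the ranks $r_j$ are almost surely distinct. The position of individual $j$ is $x_j(t)=\Phi(s_j(t),y_j)$. It is defined by induction on the rank. The ground that people with priority have still to cover imposes the barrier
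\[
b_j(t)=\sup\big\{s' :\ (s,y_i)\sim(s',y_j)\text{ for some } i \text{ with } r_i<r_j\text{ and some } s\le s_i(t)\big\},
\]
with $\sup\emptyset=-\infty$. We let $s_j$ be the smallest function such that $s_j(0)\ge r_j$, $s_j\ge b_j$, and the speed never exceeds $u$. That is,
\begin{equation}\label{eq:dyn}
s_j(t)=\max\Big\{\varphi_t^{y_j}(r_j),\ \sup_{0\le t'\le t}\varphi^{y_j}_{t-t'}(b_j(t'))\Big\}.
\end{equation}
At time $0$, this removes the overlaps of the Poisson sample by making people step back.

A \textit{chain} consists of individuals $j_0,\dots,j_n$ with increasing ranks, and of a marker that starts at $(r_{j_0},y_{j_0})$ and alternates two moves. In a \textit{walk}, it follows the flow $\varphi$ on its lane for some nonnegative time. In the $l$-th \textit{jump}, it goes from a point $z$ of lane $y_{j_{l-1}}$ to a point $z'\sim z$ of lane $y_{j_l}$. The first and last moves are walks. The \textit{duration} of the chain is the total time spent walking.

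\begin{lemma}[Representation by chains]\label{lem:chain}
The bodies never overlap, $s_j$ is Lipschitz with $-u\le\dot s_j\le0$, and $j$ walks at full speed while $s_j>b_j$. Moreover, $s_j(t)$ is the supremum of the final coordinate $s$ of the marker, over all chains that end with $j$ and have duration at least $t$.
\end{lemma}

\begin{proof}
We argue by induction on the rank. The barrier $b_j$ is nonincreasing, so \eqref{eq:dyn} gives $\varphi_h^{y_j}(s_j(t))\le s_j(t+h)\le s_j(t)$. The first inequality is an equality for small $h$ if $s_j(t)>b_j(t)$. If $j$ overlapped some $i$ of smaller rank, openness would give $b_j(t)>s_j(t)$, which is false.

By openness again, we may require $s<s_i(t')$ in the definition of $b_j(t')$. Since a walk can be prolonged, any such $s$ is the end of a chain that ends with $i$ and has duration at least $t'$. Adding a jump and a walk of duration $t-t'$ shows that $s_j(t)$ is at most the supremum. Conversely, take a chain of duration at least $t$ that ends with $j$. If it has no jump, it ends below $\varphi_t^{y_j}(r_j)$. Otherwise, let $t''$ be its duration before the last jump, and $t'=\min(t,t'')$. That jump lands below $b_j(t')$, and the last walk lasts at least $t-t'$.
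\end{proof}

\subsection{The deposition norm}

Let $\Pi$ be a Poisson process of unit intensity on $\R\times\R^{d-1}$. A \textit{string} is a sequence of points $z_l=(s_l,y_l)$ and of times $r_0<\dots<r_n$ such that $(r_l,y_l)\in\Pi$ and $z_l-z_{l-1}\in B$. The heights $s_l$ are free. We let $\tau(r,z,z')$ be the least final time $r_n$ of a string with $r_0>r$, $z_0-z\in\frac12B$ and $z_n-z'\in\frac12B$. It is a stopping time, it is nondecreasing in $r$, and concatenation of strings gives
\begin{equation}\label{eq:concat}
\tau(r,z,z'')\le\tau\big(\tau(r,z,z'),z',z''\big).
\end{equation}

\begin{lemma}[Law of large numbers]\label{lem:shape}
There is a norm $\mu$ on $\R^d$, invariant under $s\mapsto-s$ and under linear isometries of $y$, such that for every $\Gamma>0$,
\[
\frac1L\sup_{|r|,|z|,|z'|\le\Gamma L}\big|\tau(r,z,z')-r-\mu(z'-z)\big|\longrightarrow0\quad\text{in probability as } L\to\infty .
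\]
\end{lemma}

\begin{proof}
\textit{A linear bound.} Cut $[z,z']$ into $n\le4|z-z'|+1$ pieces of length at most $1/4$. At each vertex $(s,y)$ in turn, wait for a point of $\Pi$ whose lane is within $1/8$ of $y$, and give it the height $s$. This builds a string in a time that is a sum of $n+1$ independent exponential variables with the same mean. The same string serves for all endpoints within $1/4$ of $z$ and $z'$. Hence $\E\,\tau(0,0,v)\le C(1+|v|)$. Now use Chernoff's inequality, and a union bound over integer times and over endpoints in a fixed fine lattice. For all $\Gamma,\eta>0$, with probability tending to $1$, we get
\begin{equation}\label{eq:linear}
\tau(r,z,z')\le r+C|z-z'|+\eta L\qquad\text{for all } |r|,|z|,|z'|\le\Gamma L .
\end{equation}

\textit{A fixed direction.} By \eqref{eq:concat} and the strong Markov property, $\tau(0,0,v+v')$ is at most $\tau(0,0,v)$ plus an independent copy of $\tau(0,0,v')$. Thus $\mu(v)=\lim_L\E\,\tau(0,0,Lv)/L$ exists. It is subadditive, positively homogeneous, and has the stated symmetries. For fixed $\ell$, the variable $\tau(0,0,Lv)$ is bounded by a sum of $\lfloor L/\ell\rfloor$ independent copies of $\tau(0,0,\ell v)$, plus a term with bounded mean. Letting $L\to\infty$ and then $\ell\to\infty$ gives $\E(\tau(0,0,Lv)/L-\mu(v))_+\to0$. Since the means converge, $\tau(0,0,Lv)/L\to\mu(v)$ in $L^1$.

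\textit{Positivity.} Let $\omega$ be the volume of the unit ball of $\R^{d-1}$. Consider sequences of $n$ points of $\Pi$ with increasing times in $(0,T)$, such that $|y_0|<1$ and successive lanes are at distance less than $1$. Their expected number is $(\omega T)^n/n!$, which is at most $(e/3)^n$ if $T\le n/(3\omega)$. A string from $0$ to $v$ has at least $|v|$ points. Hence $\mu(v)\ge|v|/(3\omega)$.

\textit{Uniformity.} Fix $\delta>0$, and take a grid of mesh $\delta L$ in a box of size $O(L)$. Its cardinality does not depend on $L$, so the estimate holds at all grid points simultaneously. Given $(r,z,z')$, let $\hat z,\hat z'$ be the nearest grid points. Let $r_-<r<r_+$ be grid times at a distance between $C'\delta L$ and $(C'+1)\delta L$ from $r$. For $C'$ large, \eqref{eq:concat} and \eqref{eq:linear} give
\[
\tau(r_-,\hat z,\hat z')-C'\delta L\le\tau(r,z,z')\le\tau(r_+,\hat z,\hat z')+C'\delta L .
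\]
We conclude by letting $\delta\to0$.
\end{proof}

We now set, with $\|\cdot\|_*$ denoting the dual norm,
\begin{equation}\label{eq:norm}
\gamma=\frac1{\mu(e_1)},\quad \|v\|=\gamma\mu(v),\quad K=\{\|v\|\le1\},\quad G(q)=\|e_1+qe_2\|_*,\quad c_d=\frac1{\|e_2\|}.
\end{equation}
By symmetry and convexity, if $(v_1,v')\in K$, then $(v_1,0)$ and $(0,v')$ belong to $K$. Hence $\|e_1\|_*=1$, $\|e_2\|_*=c_d$, and \eqref{eq:G} holds. One may think of $\gamma G(q)$ as the growth speed of a deposit of slope $q$, under a rain of balls that stick at first contact.

\begin{lemma}[Local estimates]\label{lem:local}
Every sequence $\eps\to0$ has a subsequence along which, almost surely, $\mm\sum_j\delta_{(r_j,y_j)}$ converges weakly to $\lambda$ and the following statements hold. Here $0<\eta<1$ and $(\bar r,\bar z)$ are arbitrary, $\bar\lambda=\lambda(\bar r,\bar y)$, $\bar M=M(\bar z)$, and $h=c\eta$ for a constant $c>0$. The terms $o(1)$ are uniform over chains.
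\begin{enumerate}[label=(\roman*)]
\item The sum $w$ of the successive jumps of a chain between two of its individuals $i$ and $i'$ satisfies $|w|\le C(r_{i'}-r_i)+o(1)$.
\item If the ranks and the endpoints of these jumps are within $h$ of $\bar r$ and $\bar z$, then
\[
\|\bar M^{-1}w\|\le(\bar\lambda+\eta)(r_{i'}-r_i)+o(1).
\]
\item Let $\bar r<r'\le\bar r+h$ and $\|\bar M^{-1}(\bar z'-\bar z)\|<(\bar\lambda-\eta)(r'-\bar r)$. Let $z_\eps\to\bar z$ and $z'_\eps\to\bar z'$. For small $\eps$, there are individuals with increasing ranks in $(\bar r,r')$, and points $z_0,\dots,z_n$ on their lanes, such that $z_\eps\sim z_0\sim\dots\sim z_n\sim z'_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Poisson process of intensity $1/\mm$ on $\R^d\times(0,\infty)$. We realize $\Xi$ as the projection of the points below the graph of $\lambda$, and we let $\Xi^\ell$ be the projection of the points below the constant $\ell$. For a triangular matrix $A$, define $(\ell,A)$-strings and $\tau^{\ell,A}$ as above, with $\Xi^\ell$ in place of $\Pi$ and $\eps E_A$ in place of $B$. The map $z\mapsto\eps^{-1}I_\alpha^{-1}Az$ sends $\eps E_A$ to $B$ and lanes to lanes. It turns $\Xi^\ell$ into a process of intensity $\ell A_{11}/(\gamma\eps\det A)$. After rescaling $r$, Lemma~\ref{lem:shape} gives
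\begin{equation}\label{eq:scaled}
\tau^{\ell,A}(r,z,z')\longrightarrow r+\ell^{-1}\|M_A^{-1}(z'-z)\|
\end{equation}
locally uniformly, in probability. Along a subsequence, this holds almost surely for all rational $\ell$ and $A$, together with the weak convergence of the labels.

For (i), take $\ell>\max\lambda$, and $A$ such that $E_A\supset2E_{A(z)}$ for all $z$. By \eqref{eq:contact}, the partial sums of the jumps, started from $(0,y_i)$, form an $(\ell,A)$-string. So \eqref{eq:scaled} gives the bound as long as these sums stay in a fixed ball. The ranks are bounded and the steps are $O(\eps)$. The bound at the first exit therefore shows that the sums never leave a large enough ball.

For (ii), use the same argument with $\ell\in(\bar\lambda+\eta/4,\bar\lambda+\eta/2)$. Choose $A$ close to $A(\bar z)$ so that $E_A$ contains the closure of $E_{A(z)}$ for $|z-\bar z|\le h$. If $c$ is small, the labels involved belong to $\Xi^\ell$, and $A$ can be chosen so that $\ell\|\bar M^{-1}w\|\le(\bar\lambda+\eta)\|M_A^{-1}w\|$ for all $w$.

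For (iii), take $\ell\in(\bar\lambda-\eta/2,\bar\lambda-\eta/4)$. Choose $A$ close to $A(\bar z)$ so that the closure of $E_A$ lies in $E_{A(z)}$ for $|z-\bar z|\le Ch$. If $c$ is small, we can arrange that $\ell^{-1}\|M_A^{-1}(\bar z'-\bar z)\|<r'-\bar r$. By \eqref{eq:scaled}, an $(\ell,A)$-string joins $z_\eps$ to $z_\eps'$ with times in $(\bar r,r')$. By \eqref{eq:scaled} at the first exit, it stays within $Ch$ of $\bar z$. There, its labels belong to $\Xi$, and its steps are overlaps by \eqref{eq:contact}.
\end{proof}

\subsection{The limit problem}

In this subsection we also allow $\alpha=0$. A \textit{path} is a Lipschitz curve $(\beta,r,z)$, defined on an interval $[0,\Theta]$, such that $\beta(0)=0$, $s(0)=r(0)$ and, almost everywhere,
\begin{equation}\label{eq:path}
\dot\beta\ge0,\qquad\dot r\ge0,\qquad\dot z=-u(z)\,\dot\beta\,e_1+\dot r\,\lambda(r,y)M(z)\,v,\qquad v\in K .
\end{equation}
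Paths are the macroscopic counterparts of chains, and $\beta$ is the duration. We parametrize them by $\dot\beta+\dot r=1$, and we define
\begin{align*}
S(t,r,y)&=\max\{s(\Theta):\ \beta(\Theta)\ge t,\ r(\Theta)\le r,\ y(\Theta)=y\},\\
R(t,s,y)&=\min\{r(\Theta):\ \beta(\Theta)\ge t,\ z(\Theta)=(s,y)\}.
\end{align*}
Thus $S$ is the position of a given label, and $R$ is the rank at a given position.

\begin{lemma}[Elementary properties]\label{lem:basic}
These extrema are attained, by paths whose length is locally bounded, uniformly for $\alpha\le1$. The function $S$ is upper semicontinuous and nondecreasing in $r$, the function $R$ is lower semicontinuous, and
\begin{equation}\label{eq:dual}
R(t,s,y)\le r\iff S(t,r,y)\ge s,\qquad \varphi^y_h(S(t,r,y))\le S(t+h,r,y)\le S(t,r,y).
\end{equation}
\end{lemma}

\begin{proof}
Pure walks give $S\ge r-u_+t$ and $R\le s+u_+t$. Since $\lambda$ is bounded with compact support, every path satisfies $s(\Theta)\le r(0)+C-u_-\beta(\Theta)$. So only paths of bounded length compete, and they are equi-Lipschitz. The set of velocities allowed by \eqref{eq:path} is convex and depends continuously on the position. Hence uniform limits of paths are paths, which gives attainment and semicontinuity. The other claims hold because a path can be prolonged by a walk, or by raising $r$ with $v=0$.
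\end{proof}

We now define the limit trajectories, the limit density, and the mass located ahead of a point on its lane:
\[
X(t,\Phi(r,y))=\Phi(S(t,r,y),y),\qquad\rho(t)=X(t,\cdot)_\#\rho^0,\qquad N(t,s,y)=\int_{-\infty}^{R(t,s,y)}\lambda(r,y)\,dr .
\]
We also set $H(r,z,\xi)=\lambda(r,y)\,\|M(z)^{T}\xi\|_*$.

\begin{proposition}[Equations in the limit]\label{prop:PDE}
For each $y$, the function $N$ is Lipschitz in $(t,s)$, and
\begin{equation}\label{eq:N}
\p_sN=J\rho,\qquad\p_tN=(1-p)\,u\,J\rho,\qquad0\le\rho\le1,\qquad0\le p\le1,
\end{equation}
where we set $p=0$ on $\{\rho=0\}$. If $\alpha>0$, the set $\mathcal O=\{(t,z):\lambda(R(t,z),y)>0\}$ is open and carries all the mass. On this set $R$ is locally Lipschitz, and for $t>0$ it is a viscosity solution of
\begin{equation}\label{eq:HJ}
\max\big\{\p_tR-u\,\p_sR,\ H(R,z,\nabla_zR)-1\big\}=0 .
\end{equation}
Moreover, $(\rho,p,R)$ solves \eqref{eq:limit}. The continuity equation holds in the sense of distributions, and the other relations hold almost everywhere on $\{\rho>0\}$.
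\end{proposition}

\begin{proof}
By \eqref{eq:dual}, $N(t,s,y)$ is the $\lambda$-measure of $\{r:S(t,r,y)<s\}$. Prolong an optimal path for $R(t,s,y)$ with $\dot\beta=0$ and $v=e_1$, so that $J\dot s=\lambda\dot r$. It either reaches $s'>s$ or runs out of mass. In both cases
\[
0\le N(t,s',y)-N(t,s,y)\le\int_s^{s'}J(\sigma,y)\,d\sigma .
\]
Also, \eqref{eq:dual} gives $N(t,s,y)\le N(t+h,s,y)$ and $N(t+h,\varphi^y_h(s),y)\le N(t,s,y)$. Hence $0\le\p_tN\le u\,\p_sN$. This proves \eqref{eq:N}, the second identity being the definition of $p$. It follows that $\p_t(J\rho)=\p_s((1-p)uJ\rho)$, which is the continuity equation in the coordinates $z$.

Let $\lambda(r,y)>0$ and $s=S(t,r,y)$. Then $R(t,s,y)=r$, since otherwise $S(t,\cdot,y)$ would be constant on an interval of positive mass and $N$ would jump. So $\mathcal O$ carries the mass.

Now let $\alpha>0$, $(t_0,z_0)\in\mathcal O$ and $r_0=R(t_0,z_0)$. Near $(r_0,z_0)$, the sets $\lambda MK$ contain a fixed ball centered at $0$. We can therefore prolong a path to any nearby point, at a proportional cost in rank. For some $\delta>0$, and for $(t,z)$, $(t',z')$ close to $(t_0,z_0)$ with $R(t,z)\le r_0+\delta$, this gives
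\[
R(t',z')\le\max\{R(t,z),r_0-\delta\}+C\big(|t-t'|+|z-z'|\big).
\]
Taking $(t,z)=(t_0,z_0)$, and then $(t',z')=(t_0,z_0)$, we find that $|R-r_0|<\delta$ near $(t_0,z_0)$. So $R$ is Lipschitz there, and $\mathcal O$ is open.

Prolonging an optimal path by a walk, or with $\dot\beta=0$ and an arbitrary $v\in K$, shows that $R$ is a subsolution of \eqref{eq:HJ}. Next, let a smooth $\psi$ touch $R$ from below at $(t,z)\in\mathcal O$, with $t>0$. Consider the last piece, of length $h$, of an optimal path. Its increments satisfy $\Delta\beta+\Delta r=h$ and $\Delta z=-u\,\Delta\beta\,e_1+\Delta r\,\lambda Mv+o(h)$, for some $v\in K$. The rest of the path shows that $R(t-\Delta\beta,z-\Delta z)\le R(t,z)-\Delta r$. Hence
\[
0\le\Delta\beta\,(\p_t\psi-u\,\p_s\psi)+\Delta r\,\big(H(R,z,\nabla_z\psi)-1\big)+o(h).
\]
The two brackets cannot both be negative, so $R$ is a supersolution. In particular, \eqref{eq:HJ} holds almost everywhere in $\mathcal O$.

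Finally, the chain rule in $\mathcal O$ gives $\rho=\lambda(R,y)\p_sR/J$ and $\p_tR=(1-p)u\,\p_sR$, which is the transport equation for $R$. Write $O^T\nabla_xR=A^{-T}\nabla_zR=(\xi_\parallel,\xi_\perp)$. Then $\xi_\parallel=\p_sR/A_{11}$ is the component of $\nabla_xR$ along $-U$. Where $\rho>0$, we obtain
\[
H(R,z,\nabla_zR)=\frac{\lambda A_{11}}{J}\,\|(\xi_\parallel,\alpha\xi_\perp)\|_*=\rho\,G(\alpha\tan\vartheta).
\]
If $p>0$, the first term in \eqref{eq:HJ} is negative, so the second one vanishes.
\end{proof}

It remains to say which solution of \eqref{eq:limit} we have found. Call a locally Lipschitz function $\tilde R$ \textit{feasible} if $\tilde R(0,s,y)\le s$ and, almost everywhere,
\begin{equation}\label{eq:feasible}
\p_s\tilde R\ge0,\qquad\p_t\tilde R\le u\,\p_s\tilde R,\qquad H(\tilde R,z,\nabla_z\tilde R)\le1 .
\end{equation}
These conditions say that the order is preserved on each lane, that nobody exceeds the desired speed, and that the congestion constraint holds. A larger $\tilde R$ means that everybody is further ahead.

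\begin{proposition}[Maximality]\label{prop:max}
For $\alpha>0$, the function $R$ is the supremum of all feasible functions.
\end{proposition}

\begin{proof}
Let $\tilde R$ be feasible, and take a path that competes for $R(t,z)$. By convexity, \eqref{eq:feasible} holds for every element of the generalized gradient of $\tilde R$, that is, of the convex hull of its limiting gradients. Set $f(\theta)=\tilde R(\min(\beta(\theta),t),z(\theta))$. For almost every $\theta$, and for the spatial part $\xi$ of some generalized gradient,
\[
\dot f-\dot r\le\dot r\,\big(H(r,z,\xi)-1\big)\le\dot r\,\big(H(r,z,\xi)-H(f,z,\xi)\big)\le C|f-r| .
\]
Since $f(0)\le r(0)$, Gronwall's lemma gives $f\le r$. Hence $\tilde R\le R$.

Conversely, define $R_\delta$ with $\lambda+\delta$ in place of $\lambda$. Paths now satisfy
\[
s(\Theta)\le r(0)+C+C\delta\,(r(\Theta)-r(0))-u_-\beta(\Theta).
\]
For small $\delta$, the competing paths thus still have uniformly bounded length. The prolongation arguments above apply everywhere, so $R_\delta$ is locally Lipschitz and feasible. As $\delta\to0$, optimal paths converge, up to a subsequence, to a path for $\lambda$. Hence $\liminf R_\delta\ge R$.
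\end{proof}

\subsection{From chains to paths}

Let $\alpha>0$. We fix a subsequence and a realization for which Lemma~\ref{lem:local} holds. We also fix $t\ge0$, and individuals $j=j_\eps$ whose labels converge to some $(r^*,y^*)$.

\begin{lemma}[Chains converge to paths]\label{lem:upper}
We have $\limsup s_{j}(t)\le S(t,r^*,y^*)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain}, there is a chain of duration at least $t$ whose marker ends above $s_j(t)-\eps$. We describe it by functions $\beta_\eps,r_\eps,z_\eps$ of a parameter $\theta$. During a walk, $\beta_\eps$ increases at unit speed. Between two successive individuals, $r_\eps$ increases at unit speed from one rank to the next, and then the marker jumps. If $w_\eps(\theta)$ is the sum of the jumps made so far, then
\[
z_\eps(\theta)=z_\eps(0)-e_1\int_0^\theta u(z_\eps)\,d\beta_\eps+w_\eps(\theta).
\]
Apply Lemma~\ref{lem:local}(i) to the jumps made between $\theta$ and $\theta'$, except the first one, which has size $O(\eps)$. We get
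\[
|w_\eps(\theta')-w_\eps(\theta)|\le C\big(r_\eps(\theta')-r_\eps(\theta)\big)+o(1).
\]
In particular $w_\eps$ is bounded. Since $s_j(t)\ge r_j-u_+t$, the durations are bounded too.

Extend these functions by constants to a common interval. From any subsequence we can extract one along which they converge uniformly to Lipschitz functions $\beta,r,z,w$. The limits satisfy $s(0)=r(0)$ and $\dot z=-u(z)\dot\beta e_1+\dot w$. Fix $\theta$ and $\eta$. For $\theta'>\theta$ close to $\theta$, Lemma~\ref{lem:local}(ii), used in the same way, gives
\[
\|M(z(\theta))^{-1}(w(\theta')-w(\theta))\|\le\big(\lambda(r(\theta),y(\theta))+\eta\big)\big(r(\theta')-r(\theta)\big).
\]
Hence $\|M^{-1}\dot w\|\le\lambda\dot r$ almost everywhere. The limit is thus a path, and it competes for $S(t,r^*,y^*)$.
\end{proof}

\begin{lemma}[Paths are followed by chains]\label{lem:lower}
If $\lambda(r^*,y^*)>0$, then $\liminf s_j(t)\ge S(t,r',y^*)$ for every $r'<r^*$.
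\end{lemma}

\begin{proof}
By monotonicity, we may take $r'$ close to $r^*$. Then $\lambda(r',y)\ge\lambda_0>0$ for $y$ near $y^*$. Take an optimal path for $S(t,r',y^*)$, with control $v$, prolonged so that $r(\Theta)=r'$.

Fix a small $\eta$, and a subdivision $\theta_0<\dots<\theta_n$ of $[0,\Theta]$ of mesh at most $c\eta$. Write $\hat r_l=r(\theta_l)$ and $\beta_l=\beta(\theta_l)$. Starting from $\hat z_0=z(0)$, define
\[
\hat z_l^+=\hat z_l+\big(\lambda(\hat r_l,\hat y_l)-2\eta\big)_+\,M(\hat z_l)\int_{\theta_l}^{\theta_{l+1}}v\,dr,
\]
and let $\hat z_{l+1}$ be the result of a walk of duration $\beta_{l+1}-\beta_l$ from $\hat z_l^+$. This is an Euler scheme for \eqref{eq:path}, whose coefficients are Lipschitz and are perturbed by $O(\eta)$. By Gronwall's lemma,
\[
|\hat z_n-z(\Theta)|\le C\eta .
\]

Let $l_0$ be the first index with $\hat z_l^+\ne\hat z_l$, and $l_0=n$ if there is none. In both cases $\lambda(\hat r_{l_0},\hat y_{l_0})>0$. We claim that, for $l_0\le l\le n$, there are chains of duration at least $\beta_l$, whose last rank is at most $\hat r_l$, and whose marker ends at $\hat z_l+o(1)$.

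For $l=l_0$, choose an individual of rank at most $\hat r_{l_0}$ whose label tends to $(\hat r_{l_0},\hat y_{l_0})$. The point $\hat z_{l_0}$ is obtained from $z(0)$ by walks of total duration $\beta_{l_0}$, and $s(0)\le\hat r_{l_0}$. A walk of duration at least $\beta_{l_0}$ therefore brings this individual to $\hat z_{l_0}+o(1)$. Suppose now that the claim holds for $l$. If $\hat z_l^+\ne\hat z_l$, the hypotheses of Lemma~\ref{lem:local}(iii) hold with $\bar r=\hat r_l$, $\bar z=\hat z_l$ and $\bar z'=\hat z_l^+$. Jumps through ranks in $(\hat r_l,\hat r_{l+1})$ then bring the marker to $\hat z_l^++o(1)$. In either case, a walk of duration $\beta_{l+1}-\beta_l$ proves the claim for $l+1$.

It remains to reach the individual $j$. Apply Lemma~\ref{lem:local}(iii) once more, with the parameter $\min(\lambda_0,1)/2$, in a rank interval $(r',r'+h')$ with $r'+h'<r^*$. Here $h'$ does not depend on $\eta$. If $\eta$ is small compared with $\lambda_0h'$, the marker can jump from $\hat z_n+o(1)$ to $(\hat s_n,y_j)$. Lemma~\ref{lem:chain} then gives
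\[
\liminf s_j(t)\ge\hat s_n\ge S(t,r',y^*)-C\eta,
\]
and we let $\eta\to0$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}[Macroscopic limit]\label{thm:main}
Let $d\ge2$, $\alpha>0$ and $T>0$. As $\eps\to0$,
\[
\mm\sum_j\ \sup_{0\le t\le T}|x_j(t)-X(t,a_j)|\longrightarrow0\qquad\text{in probability}.
\]
For each $t$, the empirical measure $\mm\sum_j\delta_{x_j(t)}$ converges weakly to $\rho(t)$, in probability. The triple $(\rho,p,R)$ solves \eqref{eq:limit} in the sense of Proposition~\ref{prop:PDE}, and $R$ is the supremum of the feasible functions.

If moreover $\rho^0\,G(\alpha\tan\vartheta^0)\le1$, where $\vartheta^0$ is the angle between $\nabla D$ and $-U$, then $X(0,a)=a$ and $\rho(0)=\rho^0$.
\end{theorem}

\begin{proof}
It is enough to prove almost sure convergence along the subsequences of Lemma~\ref{lem:local}. Fix $t$. Call a label $(r^*,y^*)$ regular if $\lambda(r^*,y^*)>0$ and $S(t,\cdot,y^*)$ is continuous at $r^*$. Since $S$ is monotone in $r$, $\lambda$-almost every label is regular.

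The function $S(t,\cdot,\cdot)$ is continuous at regular labels. Indeed, it is upper semicontinuous. Moreover, for each $r'<r^*$, prolonging a path sideways gives $S(t,r,y)\ge S(t,r',y^*)$ for $(r,y)$ close to $(r^*,y^*)$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, it follows that $s_j(t)-S(t,r_j,y_j)\to0$ whenever $(r_j,y_j)$ tends to a regular label.

Fix $\delta>0$. Let $Z_{\eps_0}$ be the closure of the set of labels, for all $\eps<\eps_0$, at which this difference exceeds $\delta$ in absolute value. The compact sets $Z_{\eps_0}$ decrease, as $\eps_0\to0$, to a set without regular labels. By weak convergence,
\[
\limsup_{\eps\to0}\ \mm\,\#\{j:|s_j(t)-S(t,r_j,y_j)|>\delta\}\le\int_{Z_{\eps_0}}\lambda\ \xrightarrow[\eps_0\to0]{}\ 0 .
\]
The functions $s_j$ and $S$ are uniformly bounded on $[0,T]$, by Lemma~\ref{lem:local}(i), and they are $u_+$-Lipschitz in time. Using finitely many times, we obtain the first assertion. The second follows because $X(t,\cdot)$ is continuous $\rho^0$-almost everywhere.

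The equations and the maximality were proved in Propositions~\ref{prop:PDE} and~\ref{prop:max}. Under the last assumption, $\tilde R=s$ is feasible. Hence $R(0,s,y)=s$ and $S(0,r,y)=r$.
\end{proof}

\begin{remark}
The streamlines may converge, so that people who were far apart come into contact, and still $G$ does not change. This is due to the Poisson law: compressing the lanes only changes the intensity of the labels.
\end{remark}

\section{Qualitative properties: slender bodies and shear}\label{sec:qual}

We assume in this section that $\rho^0\le1$. We write $S^\flat,X^\flat,N^\flat,\rho^\flat$ for the objects defined with $\alpha=0$. In that case $MK=[-1,1]\,e_1/J$, and paths stay on their lane.

\subsection{Slender bodies}

\begin{theorem}[Derivation of the model \eqref{eq:MPS}]\label{thm:slender}
For $0<\alpha\le1$, $t\le T$ and $(r,y)$ in the support of $\lambda$,
\[
0\le S(t,r,y)-S^\flat(t,r,y)\le C(T)\,\alpha .
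\]
Moreover, for every $t$, the entropy solution $\varrho_k(t)$ of \eqref{eq:CL} with initial datum $\rho^0$ converges weakly-$*$ to $\rho^\flat(t)$ as $k\to\infty$. Hence the empirical measure of the bodies converges to the stiff limit of \eqref{eq:CL} when $\eps\to0$ and then $\alpha\to0$.
\end{theorem}

\begin{proof}
A path for $\alpha=0$ is a path for every $\alpha$, so $S\ge S^\flat$. Conversely, take an optimal path for $S(t,r,y)$, with control $v$. Since $Mv=v_1e_1/J+O(\alpha)$, it stays within $C\alpha$ of the lane $y$. On this lane, solve \eqref{eq:path} for $\alpha=0$, with the same $\beta$ and $r$, and with the control $v_1e_1$. By Gronwall's lemma, the two paths end within $C\alpha$ of each other.

In the coordinates $z$, equation \eqref{eq:CL} reads $\p_t(J\varrho_k)=\p_s(uJF_k(\varrho_k))$. Solving it on each lane gives a function that satisfies the entropy inequalities in $\R^d$, so this is the entropy solution \cite{Kr}. On a lane, $N_k=\int_{-\infty}^sJ\varrho_k$ is the viscosity solution of
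\begin{equation}\label{eq:HJk}
\p_tN_k=uJ\,F_k(\p_sN_k/J).
\end{equation}
This classical correspondence, for which see \cite{KR}, follows by adding the viscosity $\nu\,\p_s(J\p_s\varrho_k)$ and letting $\nu\to0$. Since $F_k$ is concave, a Lipschitz function that is a subsolution of \eqref{eq:HJk} almost everywhere is a viscosity subsolution. If it is bounded and starts below $N_k$, it stays below $N_k$ by comparison \cite{BC}.

We have $0\le\p_sN_k\le J$ and $\p_tN_k\le u\,\p_sN_k$. Along a path for $\alpha=0$, as in the proof of Proposition~\ref{prop:max}, the derivative of $N_k(\min(\beta,t),z)$ is therefore at most $\lambda\dot r$. This gives $N_k\le N^\flat$.

In the other direction, fix $\delta\in(0,1)$ and let $\tilde N(t,z)=(1-\delta)N^\flat((1-\delta)t,z)$. By \eqref{eq:N}, the density $\tilde\rho=\p_s\tilde N/J$ is at most $1-\delta$. As soon as $(1-\delta)^k\le\delta$, we get
\[
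\p_t\tilde N\le(1-\delta)\,uJ\tilde\rho\le uJF_k(\tilde\rho).
\]
Since $\tilde N\le N_k$ at time $0$, it follows that $\tilde N\le N_k\le N^\flat$. Thus $N_k\to N^\flat$, and $\varrho_k(t)$ converges weakly-$*$ to $\rho^\flat(t)$. The last assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Jamming by shear}

We now consider a straight corridor, that is, $\Phi=\mathrm{id}$ and $U=-u\,e_1$. Two individuals with $r_i<r_j$ interact only if $|y_i-y_j|<\alpha\eps$. The barrier that $i$ imposes on $j$ is then
\begin{equation}\label{eq:gap}
s_j-s_i\ge\sqrt{\eps^2-\alpha^{-2}|y_i-y_j|^2},
\end{equation}
which is the usual contact condition. In this geometry our dynamics is canonical.

\begin{proposition}[Independence of the rule]\label{prop:rule}
In a straight corridor, let $(\tilde s_j)$ be any Lipschitz motion of the bodies along their lanes, starting from $(s_j(0))$, without overlap, and with $\dot{\tilde s}_j\ge-u$. Then $\tilde s_j(t)\ge s_j(t)$ for all $j$ and $t$.
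\end{proposition}

\begin{proof}
For an interacting pair, the absence of overlap means that $|\tilde s_j-\tilde s_i|$ is at least the right-hand side of \eqref{eq:gap}, which is positive. By continuity the sign of $\tilde s_j-\tilde s_i$ cannot change, so $\tilde s$ satisfies \eqref{eq:gap}. We conclude by induction on the rank, using \eqref{eq:dyn}.
\end{proof}

Assume now that $u=u(y)$. We let $u_*(r,y)$ be the minimum of $u(Y(r'))$, over all $r'\le r$ and all Lipschitz curves $Y:[r',r]\to\R^{d-1}$ such that
\begin{equation}\label{eq:cone}
Y(r)=y,\qquad|Y'(\sigma)|\le c_d\,\alpha\,\rho^0(\sigma,Y(\sigma)).
\end{equation}
It is the lowest desired speed in a cone of people ahead of the label $(r,y)$.

\begin{theorem}[Failure of the model \eqref{eq:MPS}]\label{thm:shear}
Let $U=-u(y)e_1$, $D=x_1$ and $\alpha>0$. For all $t\ge0$ and all $(r,y)$ in the support of $\rho^0$,
\[
S^\flat(t,r,y)=r-t\,u(y),\qquad\big|S(t,r,y)-r+t\,u_*(r,y)\big|\le C .
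\]
Moreover $u_*\le u$, with strict inequality wherever $\rho^0>0$ and $\nabla u\ne0$. If such a point exists, the centers of mass of $\rho(t)$ and $\rho^\flat(t)$ move apart linearly in time, however small $\rho^0$ is.
\end{theorem}

\begin{proof}
Here $J=1$, $\lambda=\rho^0$ and $M=I_\alpha$. For $\alpha=0$, a competing path satisfies
\[
s(\Theta)\le r(0)+\int\rho^0\,dr-t\,u(y)\le r-t\,u(y),
\]
and a pure walk gives equality.

Let $\alpha>0$. The projection of $K$ on $\{0\}\times\R^{d-1}$ is the ball of radius $c_d$, and this ball is contained in $K$. Along a competing path, $y$ is therefore a function of the rank that satisfies \eqref{eq:cone}. So $u\ge u_*(r,y)$ all along the path, and $s(\Theta)\le r+C-t\,u_*(r,y)$. Conversely, take an optimal curve $Y$, with $r'$ in a fixed bounded set. Start from $(r',Y(r'))$, walk for a time $t$, and then follow $Y$ with $\dot s=0$. This path gives $S(t,r,y)\ge r'-t\,u_*(r,y)$.

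If $\rho^0(r,y)>0$, the curves \eqref{eq:cone} reach a neighborhood of $y$. Hence $u_*(r,y)<u(y)$ when $\nabla u(y)\ne0$. Finally,
\[
\int x_1\,\big(\rho(t)-\rho^\flat(t)\big)\,dx=t\int(u-u_*)\,\rho^0\,dx+O(1).\qedhere
\]
\end{proof}

\begin{remark}
Suppose that $\rho^0\ge\bar\rho>0$ on $[0,L]\times W$, where $W$ is compact and convex. Then $u_*\le\min_Wu$ on the part of this set where $r\ge\operatorname{diam}W/(c_d\,\alpha\bar\rho)$. Apart from a leading group whose length does not depend on $L$, the crowd ends up moving no faster than its slowest lane. By Proposition~\ref{prop:rule}, any other rule is at least as slow. For such a crowd of round bodies to follow \eqref{eq:MPS}, people must be allowed to leave their streamlines.
\end{remark}

\end{document}
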